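\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bom}{\overline\omega}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}

\begin{document}

\title[Osculating cones and Nurowski's conformal structure]
{A short proof that the osculating cones of abnormal extremals
sweep out Nurowski's conformal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrachev and Zelenko attached an osculating quadratic cone to each
point of each abnormal extremal of a $(2,3,5)$-distribution. They
proved that the cones over a point of the base fill a quadric of
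signature $(3,2)$, and that this quadric is the null cone of
Nurowski's conformal structure. We give a short self-contained proof
of both statements. In a suitable moving frame the osculating cone
depends on just two coefficients $a$ and $b$, through the combination
$3b-4a$. Both are visibly quadratic in the direction of the extremal,
which gives the first statement. Cartan's structure equations give
$b=\frac43a$, which proves the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $D$ be a rank $2$ distribution on a $5$-manifold $M$ such that
$D^2=D+[D,D]$ has rank $3$ and $D^2+[D,D^2]=TM$. Starting from the
structure equations of Cartan \cite{cartan}, Nurowski \cite{nur} found
that $D$ determines a conformal structure of signature $(3,2)$.
Agrachev and Zelenko \cite{AZ} then described its null cones
geometrically, by means of abnormal extremals and osculating conics of
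plane curves (see also \cite{agr}).

Their construction is elementary, but its justification rests on long
calculations, many of which are taken from two earlier papers
\cite{zelvar,zelcart}. Our aim is to replace these calculations by an
argument that can be written out in full in about three pages.

\subsection{The construction and the theorems}\label{constr}
We recall the construction of \cite{AZ}. Let
$\pi:P=\mathbb P(D^2)^\perp\to M$ be the projectivized annihilator of
$D^2$, and let $V=\ker\pi_*$. A point $\lambda\in P$ over $q$ defines a
hyperplane $\lambda^\perp\subset T_qM$ containing $D^2(q)$. The
hyperplanes $\Delta_\lambda=\pi_*^{-1}(\lambda^\perp)$ form a corank
one distribution on the $6$-manifold $P$. If locally
$\Delta=\ker\varsigma$, then the kernel of $d\varsigma|_\Delta$ is a
line field $\mathcal C$ which does not depend on $\varsigma$. Its
integral curves are the \emph{abnormal extremals} of $D$.

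Fix $\lambda\in P$ and a short segment $\gamma$ of the extremal through
$\lambda$. Let $\phi$ be the projection of a neighborhood of $\gamma$
onto the space of leaves of $\mathcal C$. The $4$-dimensional space
$W=\phi_*\Delta_\mu$ is the same for all $\mu\in\gamma$, so
\[
\mathcal E(\mu)=\phi_*V_\mu,\qquad \mu\in\gamma,
\]
is a curve in $\mathbb PW$. Projecting this curve from its own point
$\mathcal E(\lambda)$ gives a curve $L_\lambda$ in the projectivization
of the $3$-dimensional space
\begin{equation}\label{ident}
W/\mathcal E(\lambda)\;\cong\;
\Delta_\lambda/(\mathcal C_\lambda+V_\lambda)\;\cong\;
\lambda^\perp/\pi_*\mathcal C_\lambda .
\end{equation}
The curve $L_\lambda$ extends smoothly to $\mu=\lambda$ and has no
inflection there. Exactly one conic has contact of order four with it
at that point. (These facts, and the fact that $\mathcal C$ has rank
one, are proved again below.) The cone over this conic is called the
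\emph{osculating cone}. Let $\Con(\lambda)$ be its preimage in
$\lambda^\perp$, and put
\[
\Xi_q=\bigcup_{\lambda\in\pi^{-1}(q)}\Con(\lambda)\subset T_qM .
\]
We prove the two main theorems of \cite{AZ}.

\begin{theor}\label{th1}
For every $q\in M$, the set $\Xi_q$ is the zero set of a quadratic form
of signature $(3,2)$ on $T_qM$.
\end{theor}

\begin{theor}\label{th2}
For every $q\in M$, the set $\Xi_q$ is the null cone of Nurowski's
conformal structure.
\end{theor}

Theorem \ref{th1} is proved in Section \ref{sec1}, with no appeal to
Cartan's reduction or to any other result on distributions. Theorem
\ref{th2} is proved in Section \ref{sec2}, using in addition only the
definition of Nurowski's structure. Section \ref{formula}, which the
proofs do not need, expresses the quadratic form through Lie brackets.

\subsection{Relation to earlier work}
The only previous proof of these theorems that we know is the original
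one. There the osculating cone is expressed through the first four
derivatives of a canonical representative of $\mathcal E$, that is,
through fourfold Lie brackets on the cotangent bundle. The polynomial
dependence of the result on $\lambda$ is taken from
\cite{zelvar,zelcart}. The coefficients are then expanded in the
structure functions of a frame, again using \cite{zelcart}, and
compared with those of Cartan's frames.

We keep the outline of \cite{AZ}: find one osculating cone by Taylor
expansion, then let $\lambda$ vary. In particular, Lemma \ref{conic} is
a moving frame version of the equation of the osculating cone in
\cite[\S2.1]{AZ}. The simplification comes from three observations.
\begin{enumerate}
\item It is enough to impose the first three of Cartan's five structure
equations, and this takes a single substitution (Lemma \ref{exist}).
\item A triangular change of such a coframe gives a moving frame along
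$\mathcal E$ in which the relevant coefficients are values of tensors
on $M$. Their quadratic dependence on $\lambda$ then needs no
calculation.
\item One Lie derivative of each of four $1$-forms determines the
motion of this frame. Three of these derivatives are read off the
structure equations, and invariance of the symplectic form supplies
the fourth.
\end{enumerate}
The technique of changing coframes is Cartan's, and the use of
symplectic moving frames is standard in the theory of Jacobi curves
\cite{jac}. \v Cap and Sagerschnig \cite{CS} also obtained Nurowski's
metric from a partial normalization, and the substitution in Lemma
\ref{exist} is akin to their choice of a generalized Reeb field. Their
construction does not go through abnormal extremals. They verify its
invariance by transformation formulas and identify it with Nurowski's
by means of Weyl structures.

\section{Proof of Theorem \ref{th1}}\label{sec1}

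\subsection{Preliminaries on osculating cones}

\begin{lemma}\label{conic}
Let $\ve_0(t),\dots,\ve_3(t)$ be a smooth moving basis of a vector
space $W$, and suppose that for some functions $a(t)$, $b(t)$
\begin{equation}\label{frenet}
\begin{aligned}
\ve_0'&=\ve_1, &\qquad \ve_2'&\equiv\ve_3+b\,\ve_1 \pmod{\ve_0},\\
\ve_1'&=\ve_2+a\,\ve_0, & \ve_3'&\equiv a\,\ve_2 \pmod{\ve_0,\ve_1}.
\end{aligned}
\end{equation}
Let $y_1,y_2,y_3$ be the coordinates on $W/\R\ve_0(0)$ given by
$\ve_1(0),\ve_2(0),\ve_3(0)$. Then the projection of the curve
$\R\ve_0(t)$ to $\mathbb P\bigl(W/\R\ve_0(0)\bigr)$ extends smoothly to
$t=0$, has no inflection there, and its osculating cone is
\begin{equation}\label{osc}
y_1y_3-\tfrac23\,y_2^2-\tfrac1{10}\bigl(3b(0)-4a(0)\bigr)\,y_3^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{frenet} we have $\ve_0''=\ve_2+a\ve_0$, and then
\begin{align*}
\ve_0'''&\equiv\ve_3+(a+b)\ve_1 \pmod{\ve_0},\\
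\ve_0^{(4)}&\equiv(2a+b)\ve_2 \pmod{\ve_0,\ve_1},\\
\ve_0^{(5)}&\equiv(2a+b)\ve_3 \pmod{\ve_0,\ve_1,\ve_2}.
\end{align*}
So, with $a$ and $b$ evaluated at $0$, the projection $y(t)$ of
$\ve_0(t)$ has coordinates
\begin{gather*}
y_1=t+\tfrac{a+b}{6}\,t^3+O(t^4),\qquad
y_2=\tfrac12t^2+\tfrac{2a+b}{24}\,t^4+O(t^5),\\
y_3=\tfrac16t^3+\tfrac{2a+b}{120}\,t^5+O(t^6).
\end{gather*}
The components of $y(t)/t$ are smooth and vanish to orders $0,1,2$.
This gives the smooth extension and the absence of an inflection.
Next,
\[
y_1y_3-\tfrac23y_2^2
=\Bigl(\tfrac{2a+b}{120}+\tfrac{a+b}{36}-\tfrac{2a+b}{36}\Bigr)t^6+O(t^7)
=\tfrac{3b-4a}{10}\,y_3^2+O(t^7).
\]
Hence the nondegenerate form \eqref{osc} is $O(t^5)$ on $y(t)/t$, which
means contact of order four. Only its multiples have this property,
because the five complementary monomials
$y_1^2$, $y_1y_2$, $y_2^2$, $y_2y_3$, $y_3^2$ vanish on $y(t)/t$ to the
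distinct orders $0,1,2,3,4$.
\end{proof}

\subsection{Normalized coframes}
We write a local coframe on $M$ as $(\theta,\alpha,\eta)$, where
$\theta=(\theta^1,\theta^2)^T$ and $\eta=(\eta^1,\eta^2)^T$ are columns
of $1$-forms. Given a $2\times2$ matrix $\Gamma=(\Gamma^i_j)$ of
$1$-forms, put
\begin{equation}\label{AB}
\tau=\tr\Gamma,\qquad A=d\alpha+\tau\wedge\alpha,\qquad
B=d\eta+\Gamma\wedge\eta .
\end{equation}

\begin{defin}
The coframe, together with $\Gamma$, is \emph{normalized} if
$D=\{\theta=0,\ \alpha=0\}$ and
\begin{equation}\label{norm}
d\theta+(\Gamma+\tau I)\wedge\theta=\alpha\wedge\eta,\qquad
A\equiv\eta^1\wedge\eta^2\pmod{\theta^1,\theta^2}.
\end{equation}
\end{defin}

In this case $d\theta$ vanishes on $D$, so $\theta^1,\theta^2$ span
$(D^2)^\perp$.

\begin{lemma}\label{exist}
A normalized coframe exists near every point of $M$.
\end{lemma}

\begin{proof}
Take a local basis $X_1,X_2$ of $D$ and put $R=[X_2,X_1]$,
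$Z_i=[X_i,R]$. Let $(\theta,\alpha,\eta)$ be dual to the frame
$(Z_1,Z_2,R,X_1,X_2)$. Evaluating on pairs taken from $X_1,X_2,R$, we
find that $d\theta\equiv\alpha\wedge\eta$ and
$d\alpha\equiv\eta^1\wedge\eta^2$ modulo $\theta^1,\theta^2$. Write
$d\theta=\alpha\wedge\eta-\Phi\wedge\theta$ and put
$\Gamma=\Phi-\frac13(\tr\Phi)I$. Then $\Gamma+\tau I=\Phi$, so the first
condition in \eqref{norm} holds.

Let $\tau_i=\tau(X_i)$, and replace $\eta^1,\eta^2$ by
$\eta^1-\tau_2\alpha$, $\eta^2+\tau_1\alpha$. This leaves
$\alpha\wedge\eta$ unchanged and, modulo $\theta^1,\theta^2$, adds
$\tau\wedge\alpha$ to $\eta^1\wedge\eta^2$. Now the second condition
holds too.
\end{proof}

For a function $g$ with values in $GL_2(\R)$ and $\delta=\det g$,
consider the change
\begin{equation}\label{gauge}
\theta\mapsto\delta g\theta,\qquad \alpha\mapsto\delta\alpha,\qquad
\eta\mapsto g\eta,\qquad \Gamma\mapsto g\Gamma g^{-1}-dg\,g^{-1}.
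\end{equation}
It sends $\tau$ to $\tau-d\delta/\delta$. By the Leibniz rule it
multiplies $A$ by $\delta$, $B$ by $g$, and both sides of the first
equation in \eqref{norm} by $\delta g$. Thus it preserves \eqref{norm}.
The same is true if the forms are first pulled back to $P$ and $g$ is a
function on $P$.

Fix a normalized coframe and denote its dual frame by
$(Z_1,Z_2,R,X_1,X_2)$. For $v\in\R^2$ put $X_v=v_1X_1+v_2X_2$ and
$Z_v=v_1Z_1+v_2Z_2$. At each point of $M$, the expressions
\begin{equation}\label{ab}
\sfa(v)=A(Z_v,X_v),\qquad \sfb(v)=\det\bigl(B(R,X_v),\,v\bigr)
\end{equation}
are quadratic forms in $v$. Therefore
\begin{equation}\label{Q}
Q=\det(\theta,\eta)+\tfrac23\,\alpha^2
+\tfrac1{10}\bigl(3\,\sfb(\theta)-4\,\sfa(\theta)\bigr)
\end{equation}
is a quadratic form on each tangent space. Here the $1$-forms are
regarded as linear functions, and
$\det(\theta,\eta)=\theta^1\eta^2-\theta^2\eta^1$. A change
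\eqref{gauge} with constant $g\in SL_2(\R)$ does not alter $Q$: the new
$X_{gv}$, $Z_{gv}$, $\sfa(gv)$, $\sfb(gv)$ are the old $X_v$, $Z_v$,
$\sfa(v)$, $\sfb(v)$.

\subsection{The equation of $\Xi_q$}

\begin{prop}\label{main}
For every normalized coframe near $q$ and every
$\lambda\in\pi^{-1}(q)$,
\[
\Con(\lambda)=\{\xi\in\lambda^\perp:\ Q(\xi)=0\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a coframe on $P$.}
After a constant change in $SL_2(\R)$ we may assume that
$\lambda=[\theta^1(q)]$. The nearby points of $P$ are
$[\theta^1+s\theta^2]$, where $s$ is a coordinate on the fibers. Pull
all forms back to $P$ and apply \eqref{gauge} with
$g=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, keeping
the same notation for the new forms. Now $\Delta=\ker\theta^1$, and the
form $\kappa=-\Gamma^1_2$ restricts to $ds$ on the fibers. So $\kappa$
completes $(\theta,\alpha,\eta)$ to a coframe on $P$. By \eqref{norm},
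\begin{equation}\label{dtheta}
d\theta^1=\kappa\wedge\theta^2+\alpha\wedge\eta^1
-(\Gamma^1_1+\tau)\wedge\theta^1 .
\end{equation}
Hence $\mathcal C$ is the line field
$\theta^1=\theta^2=\alpha=\eta^1=\kappa=0$.

Apply \eqref{gauge} once more, with $g=\operatorname{diag}(f_1,f_2)$.
This rescales each of the six forms of the coframe and subtracts
$df_i/f_i$ from $\Gamma^i_i$. Solving a linear ordinary differential
equation along $\mathcal C$, we choose $f_i$ with $f_i(\lambda)=1$ so
that $\Gamma^1_1$ and $\Gamma^2_2$ vanish on $\mathcal C$. Let $h$ be
the section of $\mathcal C$ with $\eta^2(h)=1$. Then
\begin{equation}\label{kill}
\theta^1,\ \theta^2,\ \alpha,\ \eta^1,\ \kappa,\ \Gamma^1_1,\
\Gamma^2_2,\ \tau\quad\text{all vanish on }h .
\end{equation}

\emph{Step 2: derivatives along $h$.}
By \eqref{kill}, the Lie derivative $\mathcal L_h$ acts as
$\iota_h d$ on each of these forms. In particular \eqref{dtheta} gives
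$\mathcal L_h\theta^1=0$, so the flow of $h$ preserves $\Delta$ and
$d\theta^1$. For the rest of this step we restrict all forms to
$\Delta$ and denote $-\mathcal L_h$ by a dot.

The $2$-forms $A$ and $B^1$ do not involve $\kappa$, since they are
combinations of forms pulled back from $M$. Together with \eqref{norm}
and \eqref{kill}, this shows that
\begin{equation}\label{coef}
-\iota_hA=\eta^1+a\,\theta^2,\qquad
-\iota_hB^1=r\,\eta^1+b\,\alpha+c\,\theta^2
\end{equation}
for some functions $a,b,c,r$. Now contract $h$ with the expressions
for $d\theta^2$, $d\alpha$, $d\eta^1$ given by \eqref{norm} and
\eqref{AB}. The result is
\begin{equation}\label{dots}
\dot\theta^2=\alpha,\qquad \dot\alpha=\eta^1+a\,\theta^2,\qquad
\dot\eta^1=\kappa+r\,\eta^1+b\,\alpha+c\,\theta^2 .
\end{equation}
The form $d\theta^1|_\Delta=\kappa\wedge\theta^2+\alpha\wedge\eta^1$ is
invariant, so its derivative vanishes. By \eqref{dots} this says
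\[
(\dot\kappa-a\,\eta^1+c\,\alpha)\wedge\theta^2+r\,\alpha\wedge\eta^1=0 .
\]
Therefore
\begin{equation}\label{dotk}
r=0,\qquad \dot\kappa\equiv a\,\eta^1-c\,\alpha\pmod{\theta^2}.
\end{equation}

\emph{Step 3: the cone.}
Let $(e_0,e_1,e_2,e_3,h)$ be the frame of $\Delta$ dual to
$(\kappa,\eta^1,\alpha,\theta^2,\eta^2)$. Note that $e_0$ spans $V$.
For each of these five forms $\beta$ we have
$\beta([h,e_j])=\dot\beta(e_j)$. So \eqref{dots} and \eqref{dotk} give,
modulo $h$,
\begin{align*}
[h,e_0]&\equiv e_1, & [h,e_2]&\equiv e_3+b\,e_1-c\,e_0,\\
[h,e_1]&\equiv e_2+a\,e_0, & [h,e_3]&\equiv a\,e_2+c\,e_1+\dot\kappa(e_3)\,e_0 .
\end{align*}
Parameterize $\gamma$ by the flow of $h$, with $\gamma(0)=\lambda$, and
put $\ve_j(t)=\phi_*e_j(\gamma(t))$. These vectors form a basis of $W$,
and $\ve_0(t)$ spans $\mathcal E(\gamma(t))$. Moreover
$\ve_j'(t)=\phi_*[h,e_j](\gamma(t))$, as one sees in coordinates in
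which $h=\partial_t$. Thus \eqref{frenet} holds and Lemma \ref{conic}
applies.

Both matrices $g$ used in Step 1 equal $I$ at $\lambda$. So at that
point $\theta,\alpha,\eta,A,B$ are the pullbacks of the original forms
on $M$. Hence, under \eqref{ident}, the coordinates $y_1,y_2,y_3$ are
$\eta^1,\alpha,\theta^2$. Also, for $v=(0,1)^T$ the vectors
$h,e_2,e_3$ at $\lambda$ project to $X_v,R,Z_v$, and \eqref{coef} gives
\[
a(\lambda)=A(Z_v,X_v)=\sfa(v),\qquad b(\lambda)=B^1(R,X_v)=\sfb(v).
\]
By \eqref{osc}, the set $\Con(\lambda)$ is cut out in
$\lambda^\perp=\{\theta^1=0\}$ by
\[
\eta^1\theta^2-\tfrac23\,\alpha^2
-\tfrac1{10}\bigl(3\,\sfb(v)-4\,\sfa(v)\bigr)(\theta^2)^2=0 .
\]
The left-hand side is the restriction of $-Q$ to $\lambda^\perp$.
\end{proof}

Every vector of $T_qM$ is annihilated by some nonzero combination of
$\theta^1$ and $\theta^2$, so the hyperplanes $\lambda^\perp$ cover
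$T_qM$. By Proposition \ref{main}, for every normalized coframe,
\begin{equation}\label{Xi}
\Xi_q=\{\xi\in T_qM:\ Q(\xi)=0\}.
\end{equation}
Any quadratic form in $\theta$ can be written as
$\det(\theta,S\theta)$ with a $2\times2$ matrix $S$. Hence
$Q=\det(\theta,\eta+S\theta)+\frac23\alpha^2$ for a suitable $S$. Since
$(\theta,\alpha,\eta+S\theta)$ are linear coordinates on $T_qM$, the
signature of $Q$ is $(3,2)$. In view of Lemma \ref{exist}, Theorem
\ref{th1} is proved. \qed

\section{The conformal structure in terms of Lie brackets}
\label{formula}

The matrix $\Gamma$ can be eliminated from \eqref{ab}. For constant
$v$, the definitions \eqref{AB} give
\[
A(Z_v,X_v)=\alpha([X_v,Z_v]),\qquad
B(R,X_v)=\Gamma(R)v-\eta([R,X_v]).
\]
Evaluating the first equation of \eqref{norm} on $(R,Z_v)$, we get
$\Gamma(R)v=\theta([R,Z_v])-\tau(R)v$. Therefore
\[
\sfa(v)=\alpha([X_v,Z_v]),\qquad
\sfb(v)=\det\bigl(\theta([R,Z_v])-\eta([R,X_v]),\,v\bigr).
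\]
Together with \eqref{Q} and the proof of Lemma \ref{exist}, this
produces a smooth local metric with null cones $\Xi_q$ from an
arbitrary basis of $D$. It plays the role of the formula in
\cite[\S3]{AZ}.

\section{Proof of Theorem \ref{th2}}\label{sec2}

We first recall how Nurowski's structure is defined (\cite{nur}; see
also \cite[\S4]{AZ}). Take a local coframe $\omega_1,\dots,\omega_5$
with $D=\{\omega_1=\omega_2=\omega_3=0\}$ which satisfies, for some
$1$-forms $\bom_1,\dots,\bom_7$, Cartan's equations
\cite[Ch.~VI]{cartan}:
\begin{align*}
d\omega_1&=\omega_1\wedge(2\bom_1+\bom_4)+\omega_2\wedge\bom_2
 +\omega_3\wedge\omega_4,\\
d\omega_2&=\omega_1\wedge\bom_3+\omega_2\wedge(\bom_1+2\bom_4)
 +\omega_3\wedge\omega_5,\\
d\omega_3&=\omega_1\wedge\bom_5+\omega_2\wedge\bom_6
 +\omega_3\wedge(\bom_1+\bom_4)+\omega_4\wedge\omega_5,\\
d\omega_4&=\omega_1\wedge\bom_7+\tfrac43\,\omega_3\wedge\bom_6
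 +\omega_4\wedge\bom_1+\omega_5\wedge\bom_2,\\
d\omega_5&=\omega_2\wedge\bom_7-\tfrac43\,\omega_3\wedge\bom_5
 +\omega_4\wedge\bom_3+\omega_5\wedge\bom_4 .
\end{align*}
Nurowski's structure is the conformal class of
\begin{equation}\label{nurform}
\omega_1\omega_5-\omega_2\omega_4+\tfrac23\,\omega_3^2 .
\end{equation}

Given such a coframe, put
\[
\theta=\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix},\qquad
\alpha=\omega_3,\qquad
\eta=\begin{pmatrix}\omega_4\\ \omega_5\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\bom_1&\bom_2\\ \bom_3&\bom_4\end{pmatrix}.
\]
The first three equations say that this coframe is normalized, with
\[
A=\eta^1\wedge\eta^2+\theta^1\wedge\bom_5+\theta^2\wedge\bom_6 .
\]
The last two say that
\[
B=\theta\wedge\bom_7
+\tfrac43\,\alpha\wedge\begin{pmatrix}\bom_6\\-\bom_5\end{pmatrix}.
\]
Substituting into \eqref{ab}, we obtain
\[
\sfa(v)=v_1\bom_5(X_v)+v_2\bom_6(X_v),\qquad
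\sfb(v)=\tfrac43\bigl(v_2\bom_6(X_v)+v_1\bom_5(X_v)\bigr).
\]
Thus $3\sfb=4\sfa$, the last term of \eqref{Q} vanishes, and $Q$ is
exactly \eqref{nurform}. Theorem \ref{th2} now follows from
\eqref{Xi}. \qed

\medskip
Since $\Xi_q$ is defined without any choices, the argument also
reproves Nurowski's observation that the conformal class of
\eqref{nurform} is the same for all of Cartan's coframes.

\end{document}
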